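\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\overline{\mathbb Q}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{{\boldsymbol X}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\f}{{\boldsymbol f}}
\newcommand{\F}{{\boldsymbol F}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bxi}{{\boldsymbol\xi}}
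\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bom}{{\boldsymbol\omega}}

\title[Values of $M$-functions at pairwise independent points]{A short proof of the algebraic independence of values of $M$-functions at pairwise multiplicatively independent points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short and elementary proof of the following theorem of Adamczewski and Faverjon \cite{AF_add}. For an integer $q\geq2$, an \emph{$M_q$-function} is a series $f\in\Q[[z]]$ such that $f(z),f(z^q),f(z^{q^2}),\ldots$ are linearly dependent over $\Q(z)$. Such a series extends meromorphically to the open unit disk, and it is \emph{well defined} at the points that are not poles.

\begin{thm}\label{thm:main}
Let $\mathbb K$ be a subfield of $\Q$ and let $\alpha_1,\ldots,\alpha_r\in\mathbb K$ be pairwise multiplicatively independent, with $0<|\alpha_i|<1$. For $1\leq i\leq r$, let $q_i\geq 2$ be an integer and let $f_i\in\mathbb K[[z]]$ be an $M_{q_i}$-function that is well defined at $\alpha_i$. If none of the numbers $f_1(\alpha_1),\ldots,f_r(\alpha_r)$ lies in $\mathbb K$, then they are algebraically independent over $\Q$.
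\end{thm}

With $\mathbb K=\mathbb Q$ and $\alpha_i=1/b_i$, this gives the algebraic independence of irrational numbers that are automatic in pairwise multiplicatively independent bases $b_i$ (see \cite{AF_add}).

The proof in \cite{AF_add} is a reduction to the case $r=1$, settled in \cite{AF17}, and to the lifting, purity and admissibility theorems for Mahler systems in several variables of \cite{AF_Annals}. These rest on relation matrices, on ergodic Ramsey theory and, through \cite{CZ}, on the subspace theorem. The recent generalization \cite{AF_disj} has the same inputs. Nishioka, Tanaka and Tanuma \cite{NTT} simplify proofs of \cite{AF_Annals} and obtain vanishing theorems without the theorems of Szemer\'edi and Corvaja--Zannier. (Only the abstract of \cite{NTT} was available for this comparison.)

The proof below uses none of these results, not even the case $r=1$, and involves no Mahler system in several variables. Iterating the functional equation expresses $f_i(\alpha_i)$ linearly in terms of values of fixed power series at $\alpha_i^{q_i^k}$, with algebraic coefficients of height $O(q_i^k)$. We regard these points \emph{and these coefficients} as elements of one field $L$ of sequences. A dimension count and Liouville's inequality show that algebraically independent elements of $L$ that tend to zero fast enough satisfy no analytic relation (Proposition~\ref{prop:key}). The coefficients can then be treated as additional variables, and the theorem reduces to a statement about formal power series. This step replaces the lifting and purity theorems, and it is the point of this note.

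Several ingredients come from earlier work, though all are proved here. Proposition~\ref{prop:key} is akin to the vanishing theorems of \cite{Mas,CZ} and is a simple form of the algebraicity criteria of Xie \cite[Theorems 1.3 and 2.3]{Xie}. Fields such as $L$ appear in the work of Robinson and Roquette \cite{RR}. Lemma~\ref{lem:orbit} follows ideas of \cite{AF17}. Lemma~\ref{lem:formal} is the functional lemma of \cite{AF_add}, with a shortened proof. Lemma~\ref{lem:exponents} combines Skolem's $p$-adic method with a classical argument in the style of Borel. The change of variables in Proposition~\ref{prop:coord} is that of Loxton and van der Poorten \cite[Lemma 3]{LvdP}.

\medskip

We write $h$ for the absolute logarithmic Weil height, and $K\{\X\}$ for the ring of convergent power series with coefficients in a field $K\subset\C$. We quote only the following classical facts.
\begin{itemize}
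\item[(A)] If $y\in\Q^*$, then $\bigl|\log|y|\bigr|\leq[\mathbb Q(y):\mathbb Q]\,h(y)$ (Liouville's inequality). If $P$ is a polynomial over $\Q$ of degree at most $D$, then $h(P(y_1,\ldots,y_d))\leq D\sum_j h(y_j)+O_P(1)$. See \cite[Chapter 3]{Wa}.
\item[(B)] Let $U$ be the smallest subspace of $\R^r$ that is defined over $\mathbb Q$ and contains a given vector $\bom$, and let $\Lambda\subset\Z^r$ be a full lattice in $U$. Then every half-line $\{s\bom:s\geq s_0\}$ is dense in $U/\Lambda$ (Kronecker's theorem).
\item[(C)] An $M_q$-function that is algebraic over $\Q(z)$ is rational \cite[Theorem 5.1.7]{Ni}.
\item[(D)] Let $E$ and $L$ be extensions, inside a common field, of a field $k$ of characteristic zero. If $k$ is algebraically closed in $E$, and if a transcendence basis of $E/k$ remains algebraically independent over $L$, then $E$ and $L$ are linearly disjoint over $k$ \cite[Chapter VIII, Theorem 4.12]{La}.
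\end{itemize}
Facts (C) and (D) serve only to show that a value $f_i(\alpha_i)$ that is algebraic lies in $\mathbb K$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Auxiliary results}

We need three lemmas, which are independent of each other. The first contains everything we use about $M_q$-functions.

\begin{lem}\label{lem:orbit}
Let $f$ be an $M_q$-function that is well defined at $\alpha\in\Q$, $0<|\alpha|<1$. The field $K$ generated by $\alpha$ and the coefficients of $f$ is a number field, and there are series $g_0=1,g_1,\ldots,g_m\in K\{z\}$, linearly independent over $K(z)$, with the following properties.
\begin{itemize}
\item[\rm(a)] For all large $k$, we have $f(\alpha)=\sum_{j=0}^m\ell_{j,k}\,g_j(\alpha^{q^k})$, where $\ell_{j,k}\in K$ and $h(\ell_{j,k})=O(q^k)$.
\item[\rm(b)] The field $K(z)$ is algebraically closed in $E:=K(z,g_1,\ldots,g_m)$.
\end{itemize}
\end{lem}

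\begin{proof}
We may assume $f\neq0$. Take an equation $\sum_{j=0}^d a_j(z)f(z^{q^j})=0$ of minimal order. By linear algebra we may take $a_j\in K[z]$. We have $a_d\neq0$. We also have $a_0\neq0$, since otherwise sorting the exponents of $z$ modulo $q$ would give an equation of smaller order. The equation thus expresses each coefficient of $f$ of large index through boundedly many earlier ones, with multipliers in a fixed finite set. Hence $K$ is a number field and $f\in K\{z\}$. The column vector $\f(z):=(f(z^{q^j}))_{0\leq j<d}$ satisfies $\f(z)=A(z)\f(z^q)$ with $A\in{\rm GL}_d(K(z))$.

Choose $\beta=\alpha^{q^{k_0}}$ so small that $\f$ converges in a neighborhood of the disk $|z|\leq|\beta|$ and $A$ has no pole in $0<|z|\leq|\beta|$. By iteration, $f(z)$ is a $K(z)$-linear combination of the coordinates of $\f(z^{q^{k_0}})$. Substitute $z=\alpha e^y$ and compare the constant terms of the Laurent expansions in $y$. With $\theta:=z\,d/dz$, we find that, for some $S$, the number $f(\alpha)$ is a $K$-linear combination of the coordinates of $\F(\beta)$, where $\F$ is the concatenation of $\f,\theta\f,\ldots,\theta^S\f$.

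By Leibniz's rule, $\F(z)=B(z)\F(z^q)$, where $B$ is a block triangular matrix over $K(z)$, with diagonal blocks $q^sA$ and no pole in $0<|z|\leq|\beta|$. Thus, for $k>k_0$,
$$
\F(\beta)=B(\alpha^{q^{k_0}})B(\alpha^{q^{k_0+1}})\cdots B(\alpha^{q^{k-1}})\,\F(\alpha^{q^k})\,.
$$
Define the height of a matrix as that of the affine point formed by its entries. Then $h(B(\alpha^{q^j}))=O(q^j)$, and $h(MM')\leq h(M)+h(M')+O(1)$ for matrices of fixed size. The product above therefore has height $O(q^k)$. From $1$ and the coordinates of $\F$, extract a basis $g_0=1,g_1,\ldots,g_m$ of the $K(z)$-vector space that they span. Writing $\F$ in this basis gives (a).

Since $B$ is invertible, $E$ is stable under $z\mapsto z^q$. So is the algebraic closure $E_0$ of $K(z)$ in $E$, which has finite degree over $K(z)$ because $E$ is finitely generated. Each element of $E_0$, multiplied by a suitable power of $z$, is thus an algebraic $M_q$-function. It is rational by (C), which proves (b).
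\end{proof}

The second lemma concerns formal power series.

\begin{lem}\label{lem:formal}
Let $K$ be a field, let $\X=(X_1,\ldots,X_d)$, and let $\bmu_1,\ldots,\bmu_r\in\N^d$ be nonzero and pairwise linearly independent. For each $i$, let $\G_i\subset K[[z]]$ be a finite set that is algebraically independent over $K(z)$. Then the series $g(\X^{\bmu_i})$, $1\leq i\leq r$, $g\in\G_i$, are algebraically independent over $K(\X)$.
\end{lem}

\begin{proof}
Let $\sigma$ be the sum of the coordinates on $\R^d$. The points $\bmu_i/\sigma(\bmu_i)$ are distinct, so some linear form $\varphi$ takes distinct values at them. Renumber so that the smallest value $c$ occurs for $i=1$. Then $\psi:=\varphi-c\sigma$ satisfies $\psi(\bmu_1)=0$ and $\psi(\bmu_i)>0$ for $i\geq2$.

Let $\mathcal A$ be the ring generated over $K[\X]$ by the $g(\X^{\bmu_i})$ with $i\geq2$ and $g\in\G_i$. The exponents of an element of $\mathcal A$ lie in finitely many translates of $\N\bmu_2+\cdots+\N\bmu_r$. Hence only finitely many of them lie on a given line $\blam+\Z\bmu_1$, since $\psi$ is constant on that line.

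Suppose that $\sum_jH_j(\X)G_j(\X^{\bmu_1})=0$, where the $G_j$ are distinct monomials in the elements of $\G_1$, $H_j\in\mathcal A$ and $H_1\neq0$. Let $\blam$ be an exponent of $H_1$, and keep only the terms with exponent in $\blam+\Z\bmu_1$. We get $\sum_ja_j(z)G_j(z)=0$ with $a_j\in K[z,z^{-1}]$ and $a_1\neq0$, a contradiction. So the $g(\X^{\bmu_1})$, $g\in\G_1$, are algebraically independent over $\mathcal A$, and we conclude by induction on $r$.
\end{proof}

The third lemma tells us how many times to iterate each functional equation.

\begin{lem}\label{lem:exponents}
Let $q_1,\ldots,q_r\geq2$ be integers and let $\alpha_1,\ldots,\alpha_r\in\Q^*$. There exist an integer $N\geq1$, real numbers $\tau_n\to\infty$ and vectors $\bk_n=(k_{1,n},\ldots,k_{r,n})\in\N^r$, $n\geq1$, with
\begin{equation}\label{eq:scale}
\tau_n/q_i\leq q_i^{k_{i,n}}\leq q_i\tau_n\,,
\end{equation}
such that the points $\bxi_n:=\bigl(\alpha_i^{q_i^{k_{i,n}}}\bigr)_{1\leq i\leq r}$ have the following property. Let $S\subset\Z^r$ be finite and nonempty, and let $c_\bmu\in\Q^*$ for $\bmu\in S$. If $\sum_{\bmu\in S}c_\bmu\bxi_n^{N\bmu}=0$ for infinitely many $n$, then there are distinct $\bmu,\bnu\in S$ such that $\bxi_n^{N\bmu}=\bxi_n^{N\bnu}$ for all $n$.
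\end{lem}

\begin{proof}
Fix an odd prime $p\nmid q_1\cdots q_r$ and an embedding $\Q\subset\C_p$ for which the $\alpha_i$ are units. Choose $N$ such that the numbers $\beta_i:=\alpha_i^N$ satisfy $|\beta_i-1|_p\leq1/p$. Let $\bom:=(1/\log q_i)_i$, let $U$ be as in (B), and set $\Lambda:=U\cap(p-1)\Z^r$. Fix $\ba\in\Lambda$ with positive coordinates. By (B), there are $s_n\geq n$ and
$$
\bk_n\in p^n\ba+p^{n^2}\Lambda\qquad\text{with}\qquad\|\bk_n-s_n\bom\|_\infty\leq1\,.
$$
Then $\bk_n\in\N^r$, and \eqref{eq:scale} holds with $\tau_n:=e^{s_n}$. The integers $Q_i:=q_i^{a_i}>1$ are congruent to $1$ modulo $p$, and Euler's theorem gives $q_i^{k_{i,n}}\equiv Q_i^{p^n}\pmod{p^{n^2}}$.

Suppose that $\sum c_\bmu\bxi_n^{N\bmu}=0$ for infinitely many $n$. Consider the power series
$$
\phi_\bmu(x):=\sum_{i=1}^r\mu_i(\log_p\beta_i)\,Q_i^x\,,\qquad\Phi(x):=\sum_{\bmu\in S}c_\bmu\exp\phi_\bmu(x)\,,
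$$
which converge on $\Z_p$. By the congruence above, $|\Phi(p^n)|_p=O(p^{-n^2})$ for infinitely many $n$. If $\Phi$ had finite order $j$ at $0$, we would have $|\Phi(p^n)|_p\asymp p^{-jn}$. Hence $\Phi=0$.

Let $\mathcal R$ be the $\C_p$-algebra spanned by the linearly independent series $b^x$, where $b$ runs over the positive integers congruent to $1$ modulo $p$. For $R\in\mathcal R$, let $\delta(R)$ be the largest $b$ occurring in $R$, with $\delta(0)=0$. Then $\delta$ is multiplicative and $\delta(R')\leq\delta(R)$. Among the nontrivial relations $\sum_{\bmu\in S}R_\bmu\exp\phi_\bmu=0$ with $R_\bmu\in\mathcal R$, take one with the fewest terms. It has at least two terms, with indices $\bmu\neq\bnu$, say. Eliminating $\exp\phi_\bmu$ between this relation and its derivative gives a shorter relation, which must be trivial. Hence
$$
R_\bmu R_\bnu\,(\phi_\bmu-\phi_\bnu)'=R_\bmu R_\bnu'-R_\bmu'R_\bnu\,.
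$$
It follows that $\delta((\phi_\bmu-\phi_\bnu)')\leq1$. As all $Q_i$ exceed $1$, this forces $(\phi_\bmu-\phi_\bnu)'=0$, that is,
\begin{equation}\label{eq:blocks}
\prod_{i\,:\,Q_i=Q}\beta_i^{\mu_i-\nu_i}=1\qquad\text{for every }Q\,.
\end{equation}
Finally, if $Q_i=Q_j$, then $\omega_i/a_i=\omega_j/a_j$. This rational linear relation holds on all of $U$, so $k_{i,n}/a_i=k_{j,n}/a_j$ and $q_i^{k_{i,n}}=q_j^{k_{j,n}}$. Therefore \eqref{eq:blocks} gives $\bxi_n^{N(\bmu-\bnu)}=1$ for all $n$.
\end{proof}

\subsection{Existence of suitable analytic coordinates}

From now on, the $q_i$ and $\alpha_i$ are those of Theorem~\ref{thm:main}, and $N$, $\tau_n$, $\bk_n$, $\bxi_n$ are given by Lemma~\ref{lem:exponents}.

Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers, and say that a property holds for \emph{almost all} $n$ if it holds on a set of $\mathcal U$. Let $\Omega$ be the field of complex sequences modulo equality for almost all $n$. It contains $\C$, as the constant sequences. Let $L\subset\Omega$ consist of the classes of sequences $(y_n)$ of algebraic numbers with
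$$
[\mathbb Q(y_n):\mathbb Q]=O(1)\qquad\text{and}\qquad h(y_n)=O(\tau_n)\,.
$$
Then $L$ is a field containing $\Q$, and the group $L^*$ is divisible. By Liouville's inequality,
$$
v(y):=-\lim_{\mathcal U}\frac{\log|y_n|}{\tau_n}
$$
is finite for $y\in L^*$. The map $v\colon L^*\to\R$ is a homomorphism that vanishes on $\Q^*$. We call $y$ \emph{small} if $v(y)>0$. If $x_1,\ldots,x_d$ are small, the points $\x_n=(x_{1,n},\ldots,x_{d,n})$ tend to $0$ along $\mathcal U$. Termwise evaluation then defines a ring homomorphism $F\mapsto F(\x)$ from $\C\{X_1,\ldots,X_d\}$ to $\Omega$.

The next proposition is the transcendence step of the proof.

\begin{prop}\label{prop:key}
Let $K$ be a number field, and let $x_1,\ldots,x_d\in L$ be small and algebraically independent over $K$. Then $F(\x)\neq0$ for every nonzero $F\in K\{X_1,\ldots,X_d\}$.
\end{prop}

\begin{proof}
Let $P\in K[\X]$ be nonzero, of degree at most $D$. Then $P(\x)\neq0$. The degree of the algebraic number $P(\x_n)$ is bounded independently of $P$ and $n$, so (A) gives
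\begin{equation}\label{eq:liouville}
v(P(\x))\leq cD\,,
\end{equation}
where $c$ depends only on $K$ and $\x$. Fix an integer $M\geq 1$ with $M\min_jv(x_j)>c$.

Suppose that $F(\x)=0$, where $F\neq0$ has order $\nu$ at the origin. Let $\m$ be the maximal ideal of $K\{\X\}$. For $s>\nu$, multiplication by $F$ embeds $K\{\X\}/\m^{s-\nu}$ in $K\{\X\}/\m^s$, so that
$$
\dim_KK\{\X\}/\bigl((F)+\m^s\bigr)=\binom{s+d-1}{d}-\binom{s-\nu+d-1}{d}=O(s^{d-1})\,.
$$
Take $s=MD$. The polynomials of degree at most $D$ form a space of dimension at least $D^d/d!$. For large $D$, one of them, say $P\neq0$, can therefore be written $P=FG+R$ with $G\in K\{\X\}$ and $R\in\m^{MD}$. For almost all $n$, we get $|P(\x_n)|=|R(\x_n)|=O(\|\x_n\|^{MD})$. Hence $v(P(\x))\geq MD\min_jv(x_j)>cD$, which contradicts \eqref{eq:liouville}.
\end{proof}

Let $\xi_i\in\Omega$ be the class of the sequence $\bigl(\alpha_i^{q_i^{k_{i,n}}}\bigr)_n$. By \eqref{eq:scale}, it is a small element of $L$.

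\begin{prop}\label{prop:coord}
There exist small elements $x_1,\ldots,x_t\in L$ that are algebraically independent over $\Q$, roots of unity $\zeta_1,\ldots,\zeta_r$, and nonzero, pairwise linearly independent vectors $\bmu_1,\ldots,\bmu_r\in\N^t$ such that $\xi_i=\zeta_i\x^{\bmu_i}$ for every $i$.
\end{prop}

\begin{proof}
Let $w_1,\ldots,w_t$ be a basis, modulo torsion, of the group generated by the $\xi_i$. Write $\xi_i=\zeta_i\w^{\bnu_i}$, where $\zeta_i$ is a root of unity and $\bnu_i\in\Z^t$. By Lemma~\ref{lem:exponents}, a polynomial relation over $\Q$ between $w_1^N,\ldots,w_t^N$ would force two distinct monomials in these elements to be equal. So the $w_l$ are algebraically independent over $\Q$.

If $a\bnu_i=b\bnu_j$ with $i\neq j$ and $a,b\in\Z$, then $\xi_i^a\xi_j^{-b}$ is a root of unity. Since $\alpha_i$ and $\alpha_j$ are multiplicatively independent, looking at one suitable index $n$ gives $a=b=0$. Hence the $\bnu_i$ are pairwise linearly independent.

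It remains to make the exponents nonnegative. The vector $\blam:=(v(w_l))_l$ satisfies $\langle\blam,\bnu_i\rangle=v(\xi_i)>0$. It thus lies in the open cone
$$
\mathcal C:=\{\bb\in\R^t:\langle\bb,\bnu_i\rangle>0\text{ for all }i\}\,.
$$
Take a small simplex with barycenter $\blam$ in the hyperplane $\blam+\blam^\perp$, move its vertices slightly to rational points, and clear denominators. This gives linearly independent $\bb_1,\ldots,\bb_t\in\mathcal C\cap\Z^t$ such that $\blam=\sum_j\theta_j\bb_j$ with all $\theta_j>0$. Since $L^*$ is divisible, there are $x_1,\ldots,x_t\in L^*$ with $w_l=\prod_jx_j^{b_{j,l}}$ for every $l$. They are algebraically independent because the $w_l$ are, and applying $v$ shows that $v(x_j)=\theta_j>0$. The vectors $\bmu_i:=(\langle\bb_j,\bnu_i\rangle)_j$ have the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Set $u_i:=f_i(\alpha_i)$. Applying Lemma~\ref{lem:orbit} to $f_i$ and $\alpha_i$, we obtain a number field $K_i\subset\mathbb K$, series $g_{i,0}=1,g_{i,1},\ldots,g_{i,m_i}$ and a field $E_i$. Taking $k=k_{i,n}$ in part (a) and using \eqref{eq:scale}, we get an identity in $\Omega$:
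\begin{equation}\label{eq:u}
u_i=\sum_{j=0}^{m_i}\ell_{i,j}\,g_{i,j}(\xi_i)\,,
\end{equation}
where each $\ell_{i,j}\in L$ is the class of a sequence of elements of $K_i$. The zeros of a nonzero convergent series in one variable are isolated, so evaluation at $\xi_i$ embeds $E_i$ in $\Omega$. Choose among the $g_{i,j}$ a transcendence basis $\G_i$ of $E_i$ over $K_i(z)$.

\medskip
\emph{Step 1. The elements $g(\xi_i)$, $1\leq i\leq r$, $g\in\G_i$, are algebraically independent over $L$.}

Let $x_1,\ldots,x_t$, $\zeta_i$ and $\bmu_i$ be given by Proposition~\ref{prop:coord}, and let $K$ be a number field containing all the $K_i$ and $\zeta_i$. It is enough to prove independence over every finitely generated subfield $L'$ of $L$ that contains $K(x_1,\ldots,x_t)$. Complete $x_1,\ldots,x_t$ to a transcendence basis $\x=(x_1,\ldots,x_d)$ of $L'$ over $K$. After multiplying $x_{t+1},\ldots,x_d$ by a large power of $x_1$, we may assume that all the $x_j$ are small. View the $\bmu_i$ as elements of $\N^d$ by appending zeros.

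For each $i$, the series $g(\zeta_iz)$, $g\in\G_i$, are algebraically independent over $K(z)$. By Lemma~\ref{lem:formal}, all the series $g(\zeta_i\X^{\bmu_i})\in K\{\X\}$ are algebraically independent over $K(\X)$. By Proposition~\ref{prop:key}, evaluation at $\x$ is injective on $K\{\X\}$. Hence their values $g(\xi_i)$ are algebraically independent over $K(\x)$, and so over its algebraic extension $L'$.

\medskip
\emph{Step 2. Each $u_i$ is transcendental over $L$.}

Suppose that $u_i$ is a root of a monic polynomial over $L$. Looking at one suitable index $n$ shows that $u_i\in\Q\subset L$. By Step~1, Lemma~\ref{lem:orbit}(b) and (D), the image of $E_i$ in $\Omega$ is linearly disjoint from $L$ over $K_i(\xi_i)$. Thus $1,g_{i,1}(\xi_i),\ldots,g_{i,m_i}(\xi_i)$ are linearly independent over $L$, and \eqref{eq:u} gives $u_i=\ell_{i,0}$. Hence $u_i\in K_i\subset\mathbb K$, contrary to the hypothesis.

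\medskip
\emph{Step 3. Conclusion.}

Set $Y_i:=\{g(\xi_i):g\in\G_i\}$. By \eqref{eq:u}, $u_i$ is algebraic over $L(Y_i)$, and by Step~2 it is not algebraic over $L$. By the exchange lemma, we may replace one element of $Y_i$ by $u_i$ without changing the algebraic closure of $L(Y_i)$ in $\Omega$. Do this for every $i$. The resulting family has the same size as the family of Step~1 and the same transcendence degree over $L$, so it is algebraically independent over $L$. In particular, $u_1,\ldots,u_r$ are algebraically independent over $\Q$. \qed

\begin{rem}
The independence of $\alpha_i$ and $\alpha_j$ was used only to show that $\xi_i^a\xi_j^{-b}$ is not a root of unity when $(a,b)\neq(0,0)$. If it were one, taking absolute values would show that $q_i^{k_{i,n}}/q_j^{k_{j,n}}$ has the same value for infinitely many $n$, so that $q_i$ and $q_j$ would be multiplicatively dependent. The proof therefore applies as soon as, for all $i\neq j$, at least one of the pairs $(\alpha_i,\alpha_j)$ and $(q_i,q_j)$ is multiplicatively independent. This is the condition considered in \cite{AF_disj}, and it covers both parts of \cite[Theorem 1.1]{AF_Annals}.
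\end{rem}

\end{document}
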